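\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ia}{\mathcal I_\alpha}
\newcommand{\Ic}{\mathcal I_{d-2}}
\newcommand{\F}{\mathcal F_{\alpha,Q}}
\newcommand{\Kd}{\mathcal K_\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\diam}{diam}

\title[Stability of charged drops]{A short proof of the stability of the ball\\ for charged liquid drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Goldman, Novaga and Ruffini: among
sets of given volume satisfying a uniform ball condition, a weakly charged
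conducting drop has least energy exactly when it is round. We also give a brief
proof of their result that, without the ball condition, there are no local
minimizers.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the energy
\begin{equation}\label{func}
\F(E):=P(E)+Q^2\,\Ia(E)
\end{equation}
of a set $E\subset\R^d$. Here $P$ is the perimeter, $Q>0$, $\alpha\in(0,d)$, and
\[
\Ia(E):=\inf\big\{\Ia(\mu):\ \mu(E)=\mu(\R^d)=1\big\},\qquad
\Ia(\mu):=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^\alpha},
\]
the infimum being over positive measures. Goldman, Novaga and Ruffini \cite{GNR}
found that the behavior of \eqref{func} at fixed volume is decided by the class
of competitors. Rough perturbations destabilize every set, while the ball wins
among uniformly regular sets if the charge is small. We reprove both facts. Our
main concern is the second one, which is by far the harder.

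\subsection{Description of the model}
When $d=3$ and $\alpha=1$, \eqref{func} is Rayleigh's energy \cite{Ray} of a
conducting drop with total charge $Q$. Surface tension favors the round shape,
and the repulsion of the charges, which move freely in the drop, works against
it. Symmetry breaking from the sphere is studied in \cite{FF}, and the
ill-posedness of the model is discussed further in \cite{MN}. A survey is
\cite{GR}.

\subsection{Main results}
Write $B_r(x)$ for an open ball, $B=B_1(0)$ and $\omega_d=|B|$. The first
statement collects \cite[Theorems 1.1--1.3]{GNR}.

\begin{theorem}\label{nonexistence}
Let $\alpha\in(0,d-1)$ and $Q,m>0$.
\begin{itemize}
\item[(i)] $\displaystyle\inf_{|E|=m}\F(E)=(m/\omega_d)^{\frac{d-1}d}P(B)$.
\item[(ii)] Let $\Omega$ be a compact smooth domain with $|\Omega|>m$, and let
$E_0$ have least perimeter among its subsets of volume $m$. Then
\[
\inf_{|E|=m,\ E\subset\Omega}\F(E)=P(E_0)+Q^2\Ia(\Omega).
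\]
\item[(iii)] No compact set of volume $m$ and finite perimeter is a
volume-constrained local minimizer of $\F$, either for the $L^1$ distance or for
the Hausdorff distance.
\end{itemize}
\end{theorem}

Let $\Kd$ be the class of closed sets that are touched at each boundary point by
an interior and an exterior ball of radius $\delta$ (Definition~\ref{defball}).
The main theorem is \cite[Theorem 1.7]{GNR}.

\begin{theorem}\label{stability}
Let $d\ge3$, $\alpha=d-2$, $\delta>0$ and $m\ge\omega_d\delta^d$. There is
$\bar Q>0$, depending only on $d$ and $\delta/m^{1/d}$, such that for
\[
Q\le\bar Q\,m^{\frac{d-1+\alpha}{2d}}
\]
the closed balls of volume $m$, and no other sets, solve
\begin{equation}\label{problem}
\min\big\{\F(E):\ E\in\Kd,\ |E|=m\big\}.
\end{equation}
\end{theorem}

In particular the ball is stable for \eqref{problem} under volume-preserving
$C^{1,1}$ perturbations, which is \cite[Theorem 1.4]{GNR}.

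Let us compare our proof with the earlier ones. In \cite{GNR} a minimizer is
first shown to exist and to be nearly spherical, by means of the quantitative
isoperimetric inequality \cite{FMP}. Its charge density is then bounded in
$L^\infty$, the kernel is expanded, and the errors are controlled through
fractional Sobolev norms and Fuglede's theorem \cite{Fug}. The work closest to
ours is that of Prunier \cite[Theorem 2.1 and Lemma 2.2]{Pru}, who treats
Lipschitz perturbations of the ball. He replaces the analysis of the kernel by
expanding the energy of a test function for the capacity, and then applies
Fuglede's theorem. His result together with the reduction in \cite{GNR} is the
shortest earlier route to Theorem~\ref{stability} that we know of.

We use the same test function, which goes back to the method of similar level
surfaces of P\'olya and Szeg\H{o} \cite{PS}. We also keep Fuglede's idea of using
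the spectral gap of the sphere. The simplification comes from two choices.

First, we describe a star-shaped drop by the $d$-th power $v$ of its radial
function, and we put the origin at the geometric median instead of the
barycenter. The volume and centering constraints then become linear: they say
exactly that $v-1$ is orthogonal to the spherical harmonics of degrees $0$ and
$1$. No low modes remain to be estimated. The capacity is handled by Jensen's
inequality and the perimeter by Poincar\'e's, in a few lines and with numerical
constants (Proposition~\ref{local}).

Second, we compare every competitor directly with the ball. If its perimeter is
not close to optimal, the bound $\Ia\ge0$ is enough. Otherwise one passage to the
limit in the two tangent balls controls both its boundary and its normal
(Lemma~\ref{round}).

As a result we need no existence theorem for \eqref{problem}, no information on
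the equilibrium measure, and no quantitative form of the isoperimetric
inequality, not even Fuglede's. Only textbook facts are quoted. As in \cite{GNR},
the dependence of $\bar Q$ on $\delta$ comes from compactness and is not
explicit.

Treating small deficits by compactness is a familiar scheme, see for instance
\cite{HL}. So is choosing a center by a variational problem: Fusco and Julin
\cite{FJ} extremize a Riesz potential, and Kalaj \cite{Kal} uses the geometric
median for the isoperimetric problem in symmetric spaces. For convex sets the
conclusion of Theorem~\ref{stability} is due to Prunier \cite{Pru}, and it also
follows from an inequality of van den Berg \cite{vdB}. For $\alpha\ge d-1$ no
geometric constraint is needed, see \cite{GNR2,LS}.

Section~\ref{secRiesz} contains what we need about $\Ia$.
Section~\ref{secnon} proves Theorem~\ref{nonexistence} and is not used
afterwards. Section~\ref{secball} deals with the class $\Kd$, and
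Section~\ref{secmin} completes the proof of Theorem~\ref{stability}.

\section{The Riesz potential energy}\label{secRiesz}

The energy $\Ia$ is nonincreasing under inclusion, and
$\Ia(tE)=t^{-\alpha}\Ia(E)$. If $E$ is compact and $|E|>0$, then $\Ia(E)$ is
finite and is attained by a measure $\mu_E$ \cite[Chapter II]{Lan}. For a
compactly supported probability measure we have
$\Ia(\mu)=c_{\alpha,d}\int|\hat\mu(\xi)|^2|\xi|^{\alpha-d}\,d\xi$
\cite[Lemma 12.12]{Mat}. Let $\lambda_r$ be the uniform probability measure on
$B_r(0)$. Since $|\hat\lambda_r|<1$ away from the origin,
\begin{equation}\label{smear}
\Ia(\mu*\lambda_r)<\Ia(\mu)\qquad\text{whenever }\Ia(\mu)<\infty.
\end{equation}

Now let $d\ge3$. Then $\Ic(\overline B)=1$, and $1/\Ic$ is the normalized
Newtonian capacity. By the Dirichlet principle \cite[Section 11.15]{LL}, if $E$
is compact and $u$ is a Lipschitz function with $u\ge1$ on $E$ and $u\to0$ at
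infinity, then
\begin{equation}\label{dirichlet}
\frac1{\Ic(E)}\le\frac1{(d-2)P(B)}\int_{\R^d}|\nabla u|^2\,dx.
\end{equation}

We denote by $\av f$ the mean of $f$ over $\partial B$. For a Lipschitz function
$\rho:\partial B\to(0,\infty)$, with tangential gradient $\nabla\rho$, we set
\[
E_\rho:=\{r\theta:\ \theta\in\partial B,\ 0\le r\le\rho(\theta)\},
\qquad q:=\frac{|\nabla\rho|}{\rho}.
\]
In polar coordinates,
\begin{equation}\label{polar}
\frac{|E_\rho|}{\omega_d}=\av{\rho^d},\qquad
\int_{E_\rho}\frac{x}{|x|}\,dx=\omega_d\av{\rho^d\,\theta},\qquad
\frac{P(E_\rho)}{P(B)}=\av{\rho^{d-1}\sqrt{1+q^2}}.
\end{equation}
The following bound is classical \cite{PS}.

\begin{lemma}\label{capacity}
$\displaystyle\frac1{\Ic(E_\rho)}\le\av{\rho^{d-2}(1+q^2)}$.
\end{lemma}

\begin{proof}
Take $u(r\theta)=\min\{1,(\rho(\theta)/r)^{d-2}\}$ in \eqref{dirichlet}. Outside
$E_\rho$ we have $|\nabla u|^2=(d-2)^2\rho^{2d-4}r^{2-2d}(1+q^2)$. Multiplying by
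$r^{d-1}$ and integrating over $r>\rho(\theta)$ gives $(d-2)\rho^{d-2}(1+q^2)$.
It remains to integrate in $\theta$.
\end{proof}

\section{Non-existence of minimizers}\label{secnon}

Here $\alpha\in(0,d-1)$. As in \cite{GNR}, the charge is carried by many tiny
droplets, whose size is taken from that paper. We place them at random, which is
the usual averaging argument for discrete energies. One construction then serves
for all three parts of Theorem~\ref{nonexistence}.

\begin{lemma}\label{droplets}
Let $\mu$ be a compactly supported probability measure with $\Ia(\mu)<\infty$,
and let $\eps>0$. There is a finite union $A$ of closed balls, with radii at most
$\eps$ and centers in the support of $\mu$, such that
\[
|A|\le\eps,\qquad P(A)\le\eps,\qquad \Ia(A)\le\Ia(\mu)+\eps.
\]
\end{lemma}

\begin{proof}
Fix $\frac1{d-1}<\beta<\frac1\alpha$ and put $r=N^{-\beta}$. Draw $x_1,\dots,x_N$
independently with law $\mu$, and let $A=\bigcup_i\overline{B_r(x_i)}$. This set
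carries the probability measure $\frac1N\sum_i\lambda_r(\cdot-x_i)$. Separating
diagonal and off-diagonal terms and using \eqref{smear}, we see that the expected
energy of this measure is
\[
\frac1N\,\Ia(\lambda_r)+\Big(1-\frac1N\Big)\Ia(\mu*\lambda_r)
\le N^{\alpha\beta-1}\Ia(\lambda_1)+\Ia(\mu).
\]
Some choice of the points does at least as well. Finally
$N^{\alpha\beta-1}$, $Nr^{d-1}$ and $Nr^d$ tend to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexistence}]
Let $E$ be a bounded set of volume $m$ and finite perimeter, and let $A$ be a
finite union of closed balls with $|A|<m$. By continuity there is $t\in\R$ for
which $E':=(E\cap\{x_1\le t\})\cup A$ has volume $m$. Cutting with a half-space
does not increase the perimeter, so
\begin{equation}\label{glue}
\F(E')\le P(E)+P(A)+Q^2\Ia(A),\qquad |E'\triangle E|=2|E'\setminus E|\le2|A|.
\end{equation}
Note that $E'$ is compact if $E$ is. The lower bounds in (i) and (ii) follow from
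the minimality of the ball and of $E_0$ for the perimeter, and from the
monotonicity of $\Ia$. For the rest we use \eqref{glue}, with $A$ given by
Lemma~\ref{droplets}.

(i) Take for $E$ a closed ball and $\mu=\lambda_R$. Let $\eps\to0$ and then
$R\to\infty$.

(ii) Let $\Phi_s$ be the flow of a smooth compactly supported vector field that
equals the inner normal on $\partial\Omega$, and let $L$ be the Lipschitz
constant of the field. For $s>0$, $\Phi_s$ maps $\Omega$ into its interior, and
$|\Phi_s(x)-\Phi_s(y)|\ge e^{-Ls}|x-y|$. Take $E=E_0$ and
$\mu=(\Phi_s)_\#\mu_\Omega$, so that $\Ia(\mu)\le e^{\alpha Ls}\Ia(\Omega)$. For
small $\eps$ we have $E'\subset\Omega$. Let $\eps\to0$ and then $s\to0$.

(iii) Let $E$ be the given set, fix $\sigma>0$ and take $\mu=\mu_E*\lambda_\sigma$.
Then $\Ia(\mu)<\Ia(E)$ by \eqref{smear}. Let $\eps\le\sigma$, and add to $A$ tiny
balls centered at the points of a finite $\sigma$-net of $E$, keeping all radii
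at most $\eps$ and $|A|,P(A)\le2\eps$. This does not increase $\Ia(A)$. For small
$\eps$, \eqref{glue} gives $\F(E')<\F(E)$ and $|E'\triangle E|\le4\sigma$, and the
Hausdorff distance between $E'$ and $E$ is at most $2\sigma$.
\end{proof}

\section{Sets with small deficit under the ball condition}\label{secball}

\begin{definition}\label{defball}
A closed set $E$ belongs to $\Kd$ if for each $x\in\partial E$ there is a unit
vector $\nu(x)$ with
\begin{equation}\label{twoballs}
B_\delta(x-\delta\nu(x))\subset E,\qquad B_\delta(x+\delta\nu(x))\cap E=\emptyset.
\end{equation}
\end{definition}

Such a set is the closure of its interior, and $\partial E$ is a $C^1$
hypersurface with outer normal $\nu$ \cite{DZ}. When $|E|=\omega_d$ we write
\[
D(E):=\frac{P(E)}{P(B)}-1 .
\]
The isoperimetric inequality says that $D(E)\ge0$, with equality only if $E$ is a
ball up to a null set \cite[Theorem 14.1]{Mag}.

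\begin{lemma}\label{round}
For every $\delta\in(0,1]$ there is $\eta=\eta(d,\delta)>0$ with the following
property. If $E\in\Kd$, $|E|=\omega_d$ and $D(E)\le\eta$, then a translate of $E$
has the form $E_\rho$, with $\rho\in C^1(\partial B)$ and
\begin{equation}\label{hyp}
\av{\rho^d}=1,\qquad\av{\rho^d\,\theta}=0,\qquad
|\rho^d-1|\le\tfrac1{20},\qquad q\le\tfrac34 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: diameter and center.}
Every point of $E$ is within $2\delta$ of the center of a $\delta$-ball contained
in $E$. A maximal disjoint family of such balls has at most $\delta^{-d}$
members, and the concentric closed balls of radius $4\delta$ cover $E$. In
particular $E$ is compact. Suppose that $E$ splits into two disjoint nonempty
compact sets, of volumes $t\omega_d\le(1-t)\omega_d$. Each contains a
$\delta$-ball, so $\delta^d\le t\le\frac12$. The isoperimetric inequality for the
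two pieces gives
\[
D(E)\ge t^{1-1/d}+(1-t)^{1-1/d}-1\ge(2^{1/d}-1)\,\delta^d .
\]
So for small $\eta$ the set $E$ is connected, and the covering gives
$\diam E\le8\delta^{1-d}$.

Translate $E$ so that the coercive $C^1$ function $y\mapsto\int_E|x-y|\,dx$ is
minimal at $y=0$. Then
\begin{equation}\label{median}
\int_E\frac{x}{|x|}\,dx=0 .
\end{equation}
By \eqref{median}, for each $y\in E$ there is $x\in E$ with $x\cdot y\le0$. Hence
$|y|\le|x-y|\le8\delta^{1-d}$.

\smallskip
\emph{Step 2: the normal.}
Put $\eps=\frac1{25d}$. We claim that, for small $\eta$,
\begin{equation}\label{normal}
|x-\nu(x)|\le\eps\qquad\text{for all }x\in\partial E .
\end{equation}
If not, there are sets $E_n$, centered as in Step~1, with $D(E_n)\to0$, and points
$x_n\in\partial E_n$ whose normals satisfy $|x_n-\nu_n|>\eps$. The $E_n$ are
uniformly bounded. By compactness in $BV$ \cite[Theorem 12.26]{Mag} we may assume
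that $E_n\to F$ in $L^1$, $x_n\to x$ and $\nu_n\to\nu$. Since $|F|=\omega_d$ and
$P(F)\le P(B)$, the set $F$ is a unit ball. It inherits \eqref{median}, so $F=B$.
In the limit, \eqref{twoballs} becomes
\[
B_\delta(x-\delta\nu)\subset B,\qquad B_\delta(x+\delta\nu)\cap B=\emptyset .
\]
These hold up to null sets, hence exactly, since all three sets are open balls.
The first relation gives $|x|\le1$. The second then shows that $|x|=1$ and that
$B_\delta(x+\delta\nu)$ is tangent to $B$ at $x$. Thus $\nu=x$, a contradiction.

\smallskip
\emph{Step 3: the radial function.}
By \eqref{normal}, $x\cdot\nu(x)>0$ on $\partial E$. So $0\notin\partial E$, and a
ray from the origin can meet $\partial E$ only transversally and while leaving
$E$. As $E$ is nonempty and bounded, it contains the origin and every ray meets
$\partial E$ exactly once. Therefore $E=E_\rho$, and $\rho$ is $C^1$ by the
implicit function theorem. The two equalities in \eqref{hyp} follow from
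\eqref{polar} and \eqref{median}. Next, \eqref{normal} gives $|\rho-1|\le\eps$,
whence $1-\frac1{25}\le\rho^d\le e^{1/25}<\frac{21}{20}$. Finally, the normal is
parallel to $\theta-\nabla\rho/\rho$, so $q$ is the tangent of the acute angle
between $x$ and $\nu(x)$. The sine of this angle is at most
$|x-\nu(x)|\le\frac35$, so $q\le\frac34$.
\end{proof}

\section{Minimality of the ball}\label{secmin}

In this section $d\ge3$ and $\alpha=d-2$.

\begin{proposition}\label{local}
If $\rho$ is Lipschitz and satisfies \eqref{hyp}, then
\[
\Ic(E_\rho)\ge1-10\,D(E_\rho).
\]
\end{proposition}

\begin{proof}
Set
\[
v:=\rho^d,\qquad X:=\frac1{d^2}\av{|\nabla v|^2},\qquad\text{so that}\quad
q=\frac{|\nabla v|}{d\,v}.
\]
We shall use that $\frac9{10}\le t^{-s}\le\frac98$ whenever
$|t-1|\le\frac1{20}$ and $0\le s\le2$.

By Lemma~\ref{capacity}, and Jensen's inequality for the concave function
$t^{1-2/d}$,
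\begin{equation}\label{capX}
\frac1{\Ic(E_\rho)}\le\av{v^{1-2/d}}+\frac1{d^2}\av{v^{-1-2/d}|\nabla v|^2}
\le1+\frac98X .
\end{equation}

By \eqref{hyp}, $v-1$ is orthogonal to the constants and to the linear functions.
These are the eigenfunctions of the Laplacian on $\partial B$ for the eigenvalues
$0$ and $d-1$, and the next eigenvalue is $2d$. Hence
\[
\av{(v-1)^2}\le\frac1{2d}\av{|\nabla v|^2}=\frac d2X .
\]
For $|t-1|\le\frac1{20}$ the second derivative of $t^{1-1/d}$ is at least
$-\frac9{8d}$. Taylor's formula at $t=1$ and $\av{v-1}=0$ thus give
\[
\av{v^{1-1/d}}\ge1-\frac9{16d}\av{(v-1)^2}\ge1-\frac9{32}X .
\]
Moreover $\sqrt{1+q^2}\ge1+\frac49q^2$ for $q\le\frac34$, as one sees by
squaring. So by \eqref{polar},
\begin{equation}\label{perX}
D(E_\rho)\ge\av{v^{1-1/d}}-1+\frac4{9d^2}\av{v^{-1-1/d}|\nabla v|^2}
\ge\Big(\frac25-\frac9{32}\Big)X=\frac{19}{160}X .
\end{equation}
From \eqref{capX} and \eqref{perX} we conclude that
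$\Ic(E_\rho)\ge1-\frac98X\ge1-\frac{180}{19}D(E_\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Assume first that $m=\omega_d$, so that $\delta\le1$ and $\overline B\in\Kd$. Let
$\eta$ be given by Lemma~\ref{round} and put $K:=\max\{10,1/\eta\}$. Every
$E\in\Kd$ with $|E|=\omega_d$ satisfies
\[
\Ic(E)\ge1-K\,D(E).
\]
Indeed, for $D(E)\le\eta$ this follows from Lemma~\ref{round} and
Proposition~\ref{local}, and for $D(E)>\eta$ the right-hand side is negative.
Since $\Ic(\overline B)=1$, for $Q^2\le P(B)/(2K)$ we obtain
\[
\F(E)-\F(\overline B)\ge\big(P(B)-KQ^2\big)D(E)\ge\frac12\big(P(E)-P(B)\big).
\]
The last term is positive unless $E$ is a ball up to a null set. In that case $E$
is a closed ball, being the closure of its interior.

For general $m$ let $R=(m/\omega_d)^{1/d}$. The dilation $E\mapsto RE$ maps
$\mathcal K_{\delta/R}$ onto $\Kd$, and
\[
\F(RE)=R^{d-1}\mathcal F_{\alpha,Q'}(E),\qquad
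Q'=Q\,(\omega_d/m)^{\frac{d-1+\alpha}{2d}} .
\]
The theorem follows with
$\bar Q=\omega_d^{-\frac{d-1+\alpha}{2d}}\sqrt{P(B)/(2K)}$, where $K$ is the
constant for the radius $\delta/R=\omega_d^{1/d}\,\delta/m^{1/d}$.
\end{proof}

\begin{remark}
The ball condition enters only through Lemma~\ref{round}. Among the Lipschitz
sets $E_\rho$ satisfying \eqref{hyp}, Proposition~\ref{local} shows that the ball
is the only minimizer as soon as $Q^2<P(B)/10$, with no bound on the curvature.
\end{remark}

\end{document}
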